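\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\htau}{\widehat\tau}
\newcommand{\hf}{\widehat f}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Exit identities from a single observation period]{Exit identities for L\'evy processes under continuous and Poisson observations from a single observation period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albrecher and Ivanovs found a pair of identities converting exit problems for a general L\'evy process under Poisson observation into exit problems under continuous observation, and back. We give a short proof which looks only at the first observation period. The two exit transforms are fixed points of the same two maps composed in opposite orders, and one uniqueness argument yields both identities. A single extra operator covers two-sided exit and reflected processes. No embedded random walks are constructed, and the only results quoted are the strong Markov property and time reversal. In particular, the Wiener--Hopf factorization is obtained from a restart argument that is needed anyway for the undershoot.
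\end{abstract}

\maketitle

\section{Introduction}
Consider a L\'evy process $X$ on the real line, inspected at time $T_0=0$ and at the points $T_1<T_2<\dots$ of an independent Poisson process of rate $\lambda>0$. We abbreviate $T=T_1$, write $\p_x$ and $\e_x$ when $X_0=x$, and drop the subscript when $x=0$. The passage times seen by a continuous observer and by the Poisson observer are
\begin{align*}
\tau_0^-&=\inf\{t\ge0:X_t<0\}, & \tau_a^+&=\inf\{t\ge0:X_t>a\},\\
\htau_0^-&=\inf\{T_i:i\ge0,\ X_{T_i}<0\}, & \htau_a^+&=\inf\{T_i:i\ge0,\ X_{T_i}>a\},
\end{align*}
with $\inf\emptyset=\infty$. As in risk theory, passage below $0$ is called ruin.

Albrecher and Ivanovs~\cite{AI} showed that the joint transforms of time and position at ruin for the two observers differ only by a random shift of the starting point and a constant factor. Their proof quotes the Wiener--Hopf factorization and splits every observation period at an extremum, an embedding also used by Doney~\cite{Doney}. This produces infinite sequences of space-time points, whose laws and passage indices are matched after a shift, once for each identity. With a second boundary, two different embeddings are compared by means of figures.

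A related decomposition of the running maximum was derived from Wiener--Hopf transforms by Boxma and Mandjes~\cite{BM}. Boxma, Kella and Mandjes~\cite{BKM} added the time of the maximum and gave proofs by Lindley recursions. Their Section~4, which rests on uniqueness for a distributional equation, is the closest precedent for the use of a fixed point below. Both papers take the factorization as given, and they concern maxima rather than undershoots or a second boundary.

We keep from~\cite{AI} the idea of splitting a period into a downward and an upward part, but use it on $[0,T]$ only. The matching of sequences is replaced by an elementary observation: if $\hf=\Psi\Phi\hf$ and $f$ is the only fixed point of $\Phi\Psi$, then $f=\Phi\hf$, and hence $\hf=\Psi f$. These two equalities turn out to be the two identities.

\subsection{Overview and organization}
The preliminaries contain the one lemma that we need, with its proof. Section~\ref{sec:one} proves the general one-sided identities \cite[Prop.~2]{AI} and deduces those for survival probabilities \cite[Prop.~1]{AI}. Section~\ref{sec:two} inserts one operator into the same argument to obtain the identities for two-sided exit and for reflected processes \cite[Props.~3 and~4]{AI}. No assumption is made on $X$ anywhere. The Parisian variants and the spectrally one-sided formulas of~\cite{AI} are not revisited.

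\subsection{Preliminaries}
Paths are c\`adl\`ag and $X_{0-}=X_0$. Let $\underline X_t$ and $\overline X_t$ be the infimum and supremum of $X$ over $[0,t]$, and put
\[
\underline G_t=\min\{s\le t:X_s\wedge X_{s-}=\underline X_t\},\qquad
\overline G_t=\max\{s\le t:X_s\vee X_{s-}=\overline X_t\}.
\]
We denote by $(D,T^D)$ and $(U,T^U)$ independent pairs with the $\p$-laws of $(\underline X_T,\underline G_T)$ and $(\overline X_T,\overline G_T)$. For $\alpha,\beta\ge0$ set
\[c=\e e^{-\alpha T^D+\beta D}.\]

Two basic facts will be used; see \cite[Prop.~I.6 and Lem.~II.2]{Bertoin}.
\begin{itemize}
\item \emph{Strong Markov property.} If $\sigma$ is a stopping time of the right-continuous filtration generated by $X$ and the Poisson process, then on $\{\sigma<\infty\}$ the increments of this pair of processes after $\sigma$ are independent of the past and have the original law.
\item \emph{Time reversal.} Under $\p$, for fixed $t$, the process $(X_t-X_{(t-s)-})_{s\le t}$ has the law of $(X_s)_{s\le t}$.
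\end{itemize}

\begin{lemma}\label{lem}
{\rm(i)} For every $x$ we have $\{\tau_0^-<T\}=\{\underline X_T<0\}$ $\p_x$-a.s., and
\[
c\,\e_x\bigl(e^{-\alpha\tau_0^-+\beta X_{\tau_0^-}};\tau_0^-<T\bigr)=\e\bigl(e^{-\alpha T^D+\beta(x+D)};x+D<0\bigr).
\]
{\rm(ii)} Under $\p$, each of the vectors
\[
(\underline X_T,\ \underline G_T,\ X_T-\underline X_T,\ T-\underline G_T),\qquad
(X_T-\overline X_T,\ T-\overline G_T,\ \overline X_T,\ \overline G_T)
\]
has the law of $(D,T^D,U,T^U)$.
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{s\ge0:X_s<\ell\}$, where $\ell=0$ in (i), and $\ell=y\wedge\underline X_t$ with fixed $y\le0\le t$ in (ii). This is a stopping time, since in the second case $\sigma\ge t$. As $T$ has a density and is independent of $X$, we have $\sigma\ne T$ and so $\{\sigma<T\}=\{\underline X_T<\ell\}$ a.s. On this event $X_s\ge\ell>\underline X_T$ for $s<\sigma$, so the path before $\sigma$ plays no part in the infimum:
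\begin{equation}\label{restart}
\underline X_T=X_\sigma+\underline X'_{T'},\qquad \underline G_T=\sigma+\underline G'_{T'},
\end{equation}
where primes refer to $X'=X_{\sigma+\cdot}-X_\sigma$ and $T'=T-\sigma$. Given $\{\sigma<T\}$, the pair $(X',T')$ is independent of $(\sigma,X_\sigma)$ and has the $\p$-law of $(X,T)$. With $\ell=0$, taking the expectation of $e^{-\alpha\underline G_T+\beta\underline X_T}$ over this event gives (i).

For (ii), put $\eta=(X_T-\underline X_T,T-\underline G_T)$. By~\eqref{restart}, $\eta=\eta'$ on $\{\sigma<T\}$. Hence $\eta$ is independent of this event, which a.s.\ equals $\{\underline X_T<y,\ \underline G_T>t\}$. The latter events form a $\pi$-system. They generate the $\sigma$-field of $(\underline X_T,\underline G_T)$, because this pair is either $(0,0)$ or lies in $(-\infty,0)\times(0,\infty)$. Thus $\eta$ is independent of $(\underline X_T,\underline G_T)$. Finally, the second vector in (ii), computed for the path reversed at $T$, is a.s.\ the first vector of the original path. So the two vectors have the same law, and in particular $\eta\eqd(U,T^U)$.
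\end{proof}

\begin{remark}
Neither part of the lemma is new. Part (i) is a standard restart at first passage, cf.~\cite{AK} and the proof of \cite[Prop.~2]{AI}. Part (ii) is the Wiener--Hopf factorization in the form quoted in~\cite{AI}; see \cite{GP} and \cite[Thm.~VI.5]{Bertoin}, and \cite{FG,GM} for other approaches. It is proved here because it only requires replacing the level $0$ in (i) by $y\wedge\underline X_t$. A reader who takes it for granted may skip the second paragraph of the proof.
\end{remark}

\section{One-sided exit}\label{sec:one}
\subsection{The two identities}
\begin{prop}\label{prop:one}
Let $\alpha,\beta\ge0$, and for $x\in\mathbb R$ put
\begin{align*}
\hf(x)&=\e_x\bigl(e^{-\alpha\htau_0^-+\beta X_{\htau_0^-}};\htau_0^-<\infty\bigr),\\
f(x)&=c\,\e_x\bigl(e^{-\alpha\tau_0^-+\beta X_{\tau_0^-}};\tau_0^-<\infty\bigr).
\end{align*}
Then for all $u\ge0$,
\begin{equation}\label{main}
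\hf(u)=\e\bigl[e^{-\alpha T^U}f(u+U)\bigr],\qquad
f(u)=\e\bigl[e^{-\alpha T^D}\hf(u+D)\bigr].
\end{equation}
\end{prop}

The proof uses three maps on bounded Borel functions: a move up, a move down, and a check for ruin,
\begin{gather*}
\cU h(x)=\e\bigl[e^{-\alpha T^U}h(x+U)\bigr],\qquad
\cD h(x)=\e\bigl[e^{-\alpha T^D}h(x+D)\bigr],\\
\cB h(x)=\begin{cases}h(x),&x\ge0,\\ e^{\beta x},&x<0.\end{cases}
\end{gather*}
Up to normalization, $\cU$ and $\cD$ are the Wiener--Hopf operators used for barrier problems by Boyarchenko and Levendorski\u{\i}~\cite{BL}.

\begin{proof}
The functions $f$ and $\hf$ are Borel with values in $[0,1]$. We may assume $\alpha>0$, since the case $\alpha=0$ then follows by monotone convergence.

The Poisson observer declares ruin at once if $x<0$. Otherwise nothing is seen before $T$, and $\hf(x)=\e_x[e^{-\alpha T}\hf(X_T)]=\cU\cD\hf(x)$ by the Markov property and Lemma~\ref{lem}(ii). For the continuous observer, we distinguish whether or not ruin occurs before $T$:
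\begin{equation}\label{step}
\begin{split}
f(x)&=c\,\e_x\bigl(e^{-\alpha\tau_0^-+\beta X_{\tau_0^-}};\tau_0^-<T\bigr)+\e_x\bigl(e^{-\alpha T}f(X_T);\underline X_T\ge0\bigr)\\
&=\e\bigl(e^{-\alpha T^D}e^{\beta(x+D)};x+D<0\bigr)+\e\bigl(e^{-\alpha T^D}\cU f(x+D);x+D\ge0\bigr)\\
&=\cD\cB\cU f(x),
\end{split}
\end{equation}
where the second equality is Lemma~\ref{lem}(i) and (ii). Thus, on all of $\mathbb R$,
\begin{equation}\label{fixed}
\hf=\cB\cU\cD\hf,\qquad f=\cD\cB\cU f.
\end{equation}

The map $\cD\cB\cU$ is a contraction in the supremum norm, because $\cB$ does not increase distances and $\e e^{-\alpha T^D}\e e^{-\alpha T^U}=\e e^{-\alpha T}<1$. Applying $\cD$ to the first equation in~\eqref{fixed} shows that $\cD\hf$, like $f$, is a fixed point of this map. Hence $f=\cD\hf$, and the first equation becomes $\hf=\cB\cU f$. On $[0,\infty)$ these are the two identities~\eqref{main}.
\end{proof}

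\subsection{Survival and the running infimum}
Let $\phi(x)=\p_x(\tau_0^-=\infty)$ and $\widehat\phi(x)=\p_x(\htau_0^-=\infty)$. For $\alpha=\beta=0$ we have $f=1-\phi$ and $\hf=1-\widehat\phi$, so that~\eqref{main} reads
\[
\widehat\phi(u)=\e\phi(u+U),\qquad \phi(u)=\e\widehat\phi(u+D),\qquad u\ge0.
\]

\begin{remark}
Take $\beta=0$, $\alpha>0$ and an independent exponential time $\zeta$ of rate~$\alpha$. By Lemma~\ref{lem}(i), the measure $c^{-1}\e(e^{-\alpha T^D};D\in\mathrm dy)$ is the law of $\underline X_{T\wedge\zeta}$. The second identity in~\eqref{main} therefore says that $\underline X_\zeta$ is distributed as the sum of $\min\{X_{T_i}:T_i\le\zeta\}$ and an independent copy of $\underline X_{T\wedge\zeta}$. This is the decomposition of~\cite{BM}, written for $-X$.
\end{remark}

\section{Exit problems with an upper boundary}\label{sec:two}
A boundary at $a\ge0$ enters through a linear operator $\cA$ which does not increase the supremum norm and satisfies $\cA h=h$ on $(-\infty,a]$. In each of the two problems below it suffices to check that
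\begin{equation}\label{fixedA}
\hf=\cB\cU\cA\cD\hf,\qquad f=\cA\cD\cB\cU f.
\end{equation}
Indeed, for $\alpha>0$ the last paragraph of the proof of Proposition~\ref{prop:one}, with $\cA\cD$ in place of $\cD$, gives $f=\cA\cD\hf$ and $\hf=\cB\cU f$. On $[0,a]$ this is~\eqref{main}, and monotone convergence again covers $\alpha=0$.

\subsection{Two-sided exit}
Here each boundary is watched by a different observer, and the identities exchange the two observers.

\begin{prop}\label{prop:two}
For $\alpha,\beta\ge0$ and $0\le u\le a$, the identities~\eqref{main} hold with
\begin{align*}
\hf(x)&=\e_x\bigl(e^{-\alpha\htau_0^-+\beta X_{\htau_0^-}};\htau_0^-<\tau_a^+\bigr),\\
f(x)&=c\,\e_x\bigl(e^{-\alpha\tau_0^-+\beta X_{\tau_0^-}};\tau_0^-<\htau_a^+\bigr).
\end{align*}
\end{prop}

\begin{proof}
Take $\cA h(x)=h(x)\mathbf 1_{\{x\le a\}}$. If $x<0$, then $\htau_0^-=0<\tau_a^+$ and $\hf(x)=e^{\beta x}$. If $x\ge0$, then $\htau_0^-\ge T$, and the Markov property at $T$ and Lemma~\ref{lem}(ii) give
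\[
\hf(x)=\e_x\bigl(e^{-\alpha T}\hf(X_T);\overline X_T\le a\bigr)=\cU\cA\cD\hf(x).
\]
If $x>a$, then $\htau_a^+=0$ and $f(x)=0$. If $x\le a$, then $\htau_a^+\ge T$, so~\eqref{step} holds as written. This proves~\eqref{fixedA}.
\end{proof}

\subsection{Reflection}
Under $\p_x$, define the process reflected at $a$ as $X-R$, where
\[
R_t=(\overline X_t-a)^+\qquad\text{or}\qquad R_t=\bigl(\max\{X_{T_i}:T_i\le t\}-a\bigr)^+ .
\]
We write $\e^a_x$ in the first case (continuous reflection) and $\widehat\e^a_x$ in the second (Poisson reflection). Inside these expectations, $X$ and its passage times refer to the reflected process.

\begin{prop}\label{prop:refl}
For $\alpha,\beta,\gamma\ge0$ and $0\le u\le a$, the identities~\eqref{main} hold with
\begin{align*}
\hf(x)&=\e^a_x\bigl(e^{-\alpha\htau_0^-+\beta X_{\htau_0^-}-\gamma R_{\htau_0^-}};\htau_0^-<\infty\bigr),\\
f(x)&=c\,\widehat\e^a_x\bigl(e^{-\alpha\tau_0^-+\beta X_{\tau_0^-}-\gamma R_{\tau_0^-}};\tau_0^-<\infty\bigr).
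\end{align*}
\end{prop}

\begin{proof}
Take $\cA h(x)=e^{-\gamma(x-a)^+}h(x\wedge a)$. As before, $\hf(x)=e^{\beta x}$ for $x<0$. At time $T$ the continuously reflected process starts afresh from
\[X_T-R_T=(\overline X_T\wedge a)+(X_T-\overline X_T).\]
So for $x\ge0$, Lemma~\ref{lem}(ii) gives
\[
\hf(x)=\e\bigl[e^{-\alpha(T^U+T^D)-\gamma(x+U-a)^+}\hf\bigl(((x+U)\wedge a)+D\bigr)\bigr]=\cU\cA\cD\hf(x).
\]
Under Poisson reflection, the reflection at time $0$ gives $f(x)=e^{-\gamma(x-a)^+}f(x\wedge a)$. For $x\le a$ we have $R=0$ on $[0,T)$. From time $T$ on we see the Poisson-reflected process started at the unreflected value $X_T$, including its initial reflection. Hence~\eqref{step} holds as written for $x\le a$, and~\eqref{fixedA} follows.
\end{proof}

\begin{thebibliography}{10}
\bibitem{AI} H.~Albrecher and J.~Ivanovs. Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations. \emph{Stochastic Process. Appl.} 127 (2017), 643--656. Numbering follows arXiv:1507.03848 (July 2015).

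\bibitem{AK} L.~Alili and A.~E. Kyprianou. Some remarks on first passage of L\'evy processes, the American put and pasting principles. \emph{Ann. Appl. Probab.} 15 (2005), 2062--2080.

\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BKM} O.~Boxma, O.~Kella and M.~Mandjes. On fluctuation-theoretic decompositions via Lindley-type recursions. arXiv:2212.01811 (2022).

\bibitem{BM} O.~Boxma and M.~Mandjes. A decomposition for L\'evy processes inspected at Poisson moments. arXiv:2110.12256 (2021).

\bibitem{BL} S.~I. Boyarchenko and S.~Z. Levendorski\u{\i}. \emph{Non-Gaussian Merton--Black--Scholes Theory}. World Scientific, 2002.

\bibitem{Doney} R.~A. Doney. Stochastic bounds for L\'evy processes. \emph{Ann. Probab.} 32 (2004), 1545--1552.

\bibitem{FG} B.~Fralix and C.~Gallagher. A new proof of the Wiener--Hopf factorization via Basu's theorem. \emph{J. Appl. Probab.} 49 (2012), 876--882.

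\bibitem{GM} J.~I. Gonz\'alez C\'azares and A.~Mijatovi\'c. Convex minorants and the fluctuation theory of L\'evy processes. arXiv:2105.15060 (2021).

\bibitem{GP} P.~Greenwood and J.~Pitman. Fluctuation identities for L\'evy processes and splitting at the maximum. \emph{Adv. in Appl. Probab.} 12 (1980), 893--902.
\end{thebibliography}
\end{document}
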